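\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Balls and bins with arbitrary batch sizes]{Dominance and monopoly in the balls and bins model with arbitrary batch sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
In the time-dependent balls and bins model, $\sigma_n$ balls arrive at time $n$. Each independently joins one of $d$ bins, and a bin holding $x$ balls is chosen with probability proportional to $f(x)$. Dominance means that the share of one bin tends to one, and monopoly that one bin eventually takes every ball. For every sequence $(\sigma_n)$, every $d$, and every $f$ with $f(x)/x$ non-decreasing, we give deterministic necessary and sufficient conditions for each event to have probability zero, and to have probability one. The function $f$ may depend on time. For $f(x)=x^\alpha$, $\alpha>1$, dominance is always almost sure, and the three regimes of monopoly are separated by a series and an explicit variational quantity. For $f(x)=x(1+\log x)^p$ and a number of balls that doubles at each step, monopoly is possible if and only if $p>1$, and almost sure if and only if $p\ge 2\log 2$.}
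\end{quote}
\medskip

{\small {\bf AMS Subject Classification:} Primary 60C05. Secondary 60G42, 60K35.}

\section{Introduction}

In a \emph{balls and bins model with feedback}, bins compete for incoming balls, and a bin holding $x$ balls attracts the next one with probability proportional to $f(x)$. The case $f(x)=x^\alpha$ was proposed as a model of market competition in~\cite{DFM} and of neuron growth in~\cite{KK}. One asks whether the share of some bin tends to one (\emph{dominance}), and whether some bin eventually takes every ball (\emph{monopoly}). When balls arrive one at a time, Rubin's embedding~\cite{Da} decouples the bins. It shows that monopoly has probability one if $\sum_k 1/f(k)<\infty$ and probability zero otherwise. See~\cite{GG} for dominance in this setting.
\smallskip

Sidorova~\cite{Si} studied the \emph{time-dependent} model, in which a batch of $\sigma_n$ balls arrives at time $n$ and brings the total to $\tau_n$. She considered two bins and $f(x)=x^\alpha$. For $\alpha>1$ she proved almost sure dominance, provided that each of the sequences $\sigma_n$ and $\rho_n=\sigma_{n+1}/\tau_n$ is bounded or tends to infinity. She also found a phase transition for monopoly in terms of
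\begin{align}\label{theta}
\theta=\lim_{n\to\infty}\alpha^{-n}\log\tau_n,
\end{align}
assuming that the limit exists. Monopoly has probability zero if $\theta=\infty$, and probability less than one if $0<\theta<\infty$. It is almost sure if $\theta=0$ and further regularity conditions hold.
\smallskip

Ruszel and Thacker~\cite{RT} allowed $d$ bins and a feedback $F$ that is a function of the share of a bin, with $\inf_x xF'(x)/F(x)>1$. They proved almost sure dominance and monopoly when $\sum_n(\sigma_n/\tau_n)^2<\infty$. For non-decreasing $f$, Rubin's criterion was extended to constant batches by Launay~\cite{La} (see~\cite{Qi} for more than two bins) and to bounded batches by Schapira~\cite{Sc}. Schapira also treated rapidly growing $f$. He asked for a characterisation of the pairs $f$, $(\sigma_n)$ for which monopoly is almost sure, and singled out $f$ of polynomial growth as a challenge.
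\smallskip

We give such a characterisation whenever $f(x)/x$ is non-decreasing, together with the corresponding one for dominance. Nothing is assumed about the batch sizes.
\smallskip

Let $d\ge2$ and $[d]=\{1,\dots,d\}$, and let $(\sigma_n)_{n\in\N}$ be any sequence of positive integers. Write $T_n(i)$ for the number of balls in bin $i$ at time $n$. The initial values $T_0(1)\ge\dots\ge T_0(d)\ge1$ are deterministic integers with sum $\tau_0$. We put
\begin{align*}
\tau_n=\tau_0+\sigma_1+\dots+\sigma_n,\qquad \gamma_n=\frac{\sigma_{n+1}}{\tau_{n+1}},\qquad \Theta_n(i)=\frac{T_n(i)}{\tau_n}.
\end{align*}
The feedback at time $n\in\N_0$ is a function $f_n:(0,\tau_n]\to(0,\infty)$. Given $\F_n=\sigma(T_0,\dots,T_n)$, the vector $T_{n+1}-T_n$ is multinomial with size $\sigma_{n+1}$ and probabilities
\begin{align*}
P_n(i)=\frac{f_n(T_n(i))}{\sum_{j}f_n(T_n(j))},\qquad i\in[d].
\end{align*}
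The choice $f_n=f$ gives the models of~\cite{Si,Sc}, and $f_n(x)=F(x/\tau_n)$ gives that of~\cite{RT}. Our standing assumption is that a larger bin is at least as attractive per ball:
\begin{itemize}
\item[(F)] for each $n$, the function $g_n(x)=f_n(x)/x$ is non-decreasing.
\end{itemize}
Let $\I=\{i:T_n(i)\to\infty\}$. Dominance and monopoly are the events
\begin{align*}
\D=\big\{\Theta_n(i)\to1\text{ for some }i\big\}\qquad\text{and}\qquad\M=\big\{|\I|=1\big\}\subset\D.
\end{align*}

We start with the power feedback $f_n(x)=x^\alpha$, $\alpha>1$. Let $a_n=\sigma_{n+1}/\tau_n^\alpha$. When $\sum_n a_n<\infty$, define
\begin{align}\label{Gamma}
\Gamma=\sup_{0\le n_0<n_1<\cdots}\Big\{\log\tau_{n_0}+\sum_{k=1}^\infty\alpha^{-k}\log\big(a_{n_{k-1}}+\dots+a_{n_k-1}\big)\Big\}.
\end{align}
The logarithms in the series are bounded above, so its sum is well defined in $[-\infty,\infty)$.

\begin{theorem}[Power feedback]\label{t:power}
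Let $f_n(x)=x^\alpha$ with $\alpha>1$. Then $\P(\D)=1$. Moreover:
\begin{itemize}
\item[(i)] If $\sum_na_n=\infty$, then $\I=[d]$ almost surely, and so $\P(\M)=0$.
\item[(ii)] If $\sum_na_n<\infty$ and $\Gamma=\infty$, then $\P(\I=I)>0$ for every non-empty $I\subset[d]$, and so $0<\P(\M)<1$.
\item[(iii)] If $\sum_na_n<\infty$ and $\Gamma<\infty$, then $\P(\M)=1$.
\end{itemize}
\end{theorem}

For two bins, part (i) is~\cite[Lemma 2.1]{Si}. The main new points are unconditional dominance and the exact boundary between (ii) and (iii). The next result decides between these two cases for many sequences without computing $\Gamma$.

\begin{theorem}[Explicit tests]\label{t:tests}
Let $f_n(x)=x^\alpha$ with $\alpha>1$.
\begin{itemize}
\item[(i)] If, for some $c>0$ and all large $n$,
\begin{align}\label{envelope}
\sigma_{n+1}\le\tau_n^{\alpha-c/\log\log\tau_n},
\end{align}
then $\P(\M)=1$. For every $\e>0$, this becomes false if $\log\log\tau_n$ is replaced by $(\log\log\tau_n)^{1+\e}$.
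\item[(ii)] Suppose $\sum_na_n<\infty$. Then the limit~\eqref{theta} exists and is finite. If $\theta>0$, then $0<\P(\M)<1$. If $\theta=0$ and $\sum_{l\ge n}a_l=O(\tau_{n+1}/\tau_n^\alpha)$, then $\P(\M)=1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:limsup}
In particular, $\P(\M)=1$ if $\limsup_n\log\tau_{n+1}/\log\tau_n<\alpha$, and $\P(\M)=0$ if this upper limit exceeds $\alpha$. The tail condition in (ii) holds if $(\rho_n)$ is bounded or if $\limsup_n a_{n+1}/a_n<1$. It therefore covers both cases of almost sure monopoly in~\cite[Theorem 1.4]{Si}.
\end{remark}

\begin{remark}
One cannot replace $\Gamma<\infty$ by $\theta=0$, even if $\rho_n\to\infty$. Take $\sigma_{n+1}=(n+1)\tau_n$ for even $n$ and $\sigma_{n+1}=\lceil\tau_n^\alpha/n^2\rceil$ for odd $n$. Then $\tau_n$ grows at least exponentially, so $\rho_n\to\infty$ and $\sum_n a_n<\infty$. Since $\log\tau_{n+2}\le\alpha\log\tau_n+O(\log n)$, we have $\theta=0$. But for $n_k=m+2k$ the $k$th block sum in~\eqref{Gamma} is at least $(m+2k)^{-2}$. Hence $\Gamma\ge\log\tau_m-O(\log m)$ for all large $m$, that is, $\Gamma=\infty$.
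\end{remark}

\begin{remark}
One clause of~\cite[Theorem 1.4]{Si} states that $\P(\M)=0$ if $\theta=0$, $\rho_n\to\infty$ and $\lambda=\limsup_n\rho_n/\rho_{n-1}^\alpha>1$. The ratio test used for it requires a lower limit, and the clause should be amended accordingly. Indeed, let $\rho_n=n+1$ for even $n$ and $\rho_n=(n+1)^K$ for odd $n$, with an integer $K>\alpha$. Then $\theta=0$ and $\lambda=\infty$, whereas $\P(\M)=1$ by Remark~\ref{r:limsup}.
\end{remark}

We now pass to general feedback. Call a point $x\in(0,1)$ \emph{neutral} if there are $0<x_-<x<x_+\le1$ such that
\begin{align}\label{neutral}
\sum_{n=0}^\infty\gamma_n\Big(1-\frac{g_n(x_-\tau_n)}{g_n(x_+\tau_n)}\Big)<\infty.
\end{align}

\begin{theorem}[Dominance]\label{t:dom}
Assume {\rm(F)}. Almost surely the limits $\Theta(i)=\lim_n\Theta_n(i)$ exist, and the positive ones are pairwise distinct. Let $N$ be the number of positive limits. For $2\le k\le d$, we have $\P(N\ge k)>0$ if and only if one of the points $\frac1k,\dots,\frac1d$ is neutral. In particular,
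\begin{align*}
\P(\D)=1\qquad\Leftrightarrow\qquad\text{none of }\tfrac12,\tfrac13,\dots,\tfrac1d\text{ is neutral}.
\end{align*}
\end{theorem}

\begin{remark}\label{r:F}
We always have $\sum_n\gamma_n=\infty$, because $\prod_{l<n}(1-\gamma_l)=\tau_0/\tau_n\to0$. So if $f_n(x)=F(x/\tau_n)$ and $F(x)/x$ is strictly increasing, then dominance is almost sure for all batch sizes. This includes $F(x)=e^x-1$, which the method of~\cite{RT} does not cover. If $F(x)/x$ is constant on $[0.3,0.4]$ and strictly increasing elsewhere, then dominance is almost sure for two bins but not for three.
\end{remark}

Monopoly is governed by a one-dimensional recursion, whatever the number of bins. An \emph{orbit} is a real sequence $(y_n)_{n\ge m}$, started at any time $m\in\N_0$ from any value $0<y_m<\tau_m/2$, such that
\begin{align}\label{orbit}
y_{n+1}=y_n+\sigma_{n+1}\psi_n(y_n),\qquad\text{where}\quad\psi_n(y)=\frac{f_n(y)}{f_n(y)+f_n(\tau_n-y)}.
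\end{align}
We will see that $y_n<\tau_n/2$ at all times, so orbits are well defined. We also put
\begin{align*}
\chi_n=\frac{f_n(T_0(2))}{f_n(\tau_n-\tau_0+T_0(1))}.
\end{align*}

\begin{theorem}[Monopoly]\label{t:mon}
Assume {\rm(F)}.
\begin{itemize}
\item[(i)] $\P(\M)>0$ if and only if $\sum_n\sigma_{n+1}\chi_n<\infty$.
\item[(ii)] $\P(\M)=1$ if and only if every orbit is bounded and none of $\frac12,\dots,\frac1d$ is neutral. For $d=2$ the second condition can be omitted.
\item[(iii)] $\P(\D)>0$ if and only if $\sum_n\sigma_{n+1}\chi_n<\infty$ or there is an unbounded orbit with $y_n/\tau_n\to0$.
\end{itemize}
\end{theorem}

Part (i) is elementary, and for two bins and $f_n=f$ it is essentially~\cite[Proposition 4.1]{Sc}. Theorems~\ref{t:dom} and~\ref{t:mon} together determine whether each of $\P(\D)$ and $\P(\M)$ is zero, one, or in between. They also allow a comparison with the power feedback.

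\begin{cor}\label{c:comp}
Let $\alpha>1$, and suppose that $f_n(x)/x^\alpha$ is non-decreasing for every $n$. Then $\P(\D)=1$. If $\sum_n a_n<\infty$ and $\Gamma<\infty$, in particular if~\eqref{envelope} holds, then $\P(\M)=1$.
\end{cor}

This contains both theorems of~\cite{RT}. Their condition on the batches, which forces $\sigma_{n+1}=o(\tau_n)$, is removed for dominance and relaxed to~\eqref{envelope} for monopoly.
\smallskip

Our last result shows that, when the feedback is close to linear, the zero-one law for monopoly already fails for geometrically growing batches.

\begin{theorem}[Almost linear feedback]\label{t:log}
Let $f_n(x)=x(1+\log^+x)^p$ with $p>0$, and let $\tau_n=\tau_0b^n$ with an integer $b\ge2$. Put $p_c=\frac{b\log b}{b-1}$. Then $\P(\D)=1$, and
\begin{align*}
\P(\M)=0\ \text{ if }p\le1,\qquad0<\P(\M)<1\ \text{ if }1<p<p_c,\qquad\P(\M)=1\ \text{ if }p\ge p_c.
\end{align*}
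\end{theorem}

\begin{remark}
It is suggested in~\cite{Sc} that $\sum_n\sigma_{n+1}/f(\lceil\tau_n/2\rceil)<\infty$ might imply $\P(\M)=1$. The critical regime of~\cite{Si} provides counterexamples with doubly exponential batches. Theorem~\ref{t:log} provides one with $\sigma_{n+1}=\tau_n$ and a convex $f$.
\end{remark}

\begin{remark}\label{r:eventually}
If $f_n=f$, it is enough for $f(x)/x$ to be non-decreasing for large $x$. The theorems can then be applied after modifying $f$ on a bounded interval, which does not change the null events (Lemma~\ref{l:equiv}).

We do not treat functions $f$ that are merely non-decreasing, and Theorem~\ref{t:dom} is false for them. Take $T_0=(2,2)$, $\tau_n=4^{n+1}$ and $f(x)=16^{\lfloor\log_4x\rfloor}$, which is of order $x^2$. Balls are allocated by fair coin tosses as long as both shares lie in $[\frac14,\frac34]$, so both shares tend to $\frac12$ with positive probability.
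\end{remark}

The idea behind the proofs is to measure the noise multiplicatively. The load of a bin is the product of its conditional mean growth factors and a martingale. After time $m$, the relative fluctuations of this martingale are of order at most $T_m(i)^{-1/2}$, however the balls are grouped into batches. Under (F), the growth factors never bring the ratio of two loads closer to one. A relative gap that exceeds the remaining noise therefore persists forever. We apply this first to the gap between two bins, and then to the gap between a bin and an orbit.
\smallskip

Section~\ref{s:noise} contains the martingale estimate. In Section~\ref{s:ties} we prove that the shares converge and exclude ties. Theorem~\ref{t:dom} is proved in Section~\ref{s:dom} and Theorem~\ref{t:mon} in Section~\ref{s:mon}. We then analyse the orbits, for the power feedback in Section~\ref{s:power} and for the almost linear feedback in Section~\ref{s:log}.
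\smallskip

Throughout, $\P_{\F_n}$ and $\E_{\F_n}$ denote conditional probability and expectation. For $I\subset[d]$, we write $T_n(I)$ and $P_n(I)$ for the sums of $T_n(i)$ and $P_n(i)$ over $i\in I$. The letter $C$ denotes a finite constant that may change from line to line.

\section{Separating the noise from the drift}\label{s:noise}

This section provides a bound on the noise that does not depend on the batch sizes. Assumption (F) is not used here. For a non-empty $I\subset[d]$ and $n\ge m$, let
\begin{align*}
\Pi_n(I)=\prod_{l=0}^{n-1}\Big(1+\frac{\sigma_{l+1}P_l(I)}{T_l(I)}\Big),\qquad W_n(I)=\frac{T_n(I)}{\Pi_n(I)},\qquad W_{m,n}(I)=\frac{W_n(I)}{W_m(I)},
\end{align*}
so that
\begin{align}\label{product}
T_n(I)=T_m(I)\,W_{m,n}(I)\prod_{l=m}^{n-1}\Big(1+\frac{\sigma_{l+1}P_l(I)}{T_l(I)}\Big).
\end{align}
This normalisation is standard for branching processes in a varying environment, see~\cite{Ke}. A similar martingale is used for urns with single draws in~\cite{LP}.

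\begin{lemma}\label{l:mart}
The sequence $(W_n(I))$ is a martingale and converges almost surely to a limit in $(0,\infty)$. For all $m$ and $\eta>0$,
\begin{align}\label{doob}
\P_{\F_m}\Big(\sup_{n\ge m}|W_{m,n}(I)-1|>\eta\Big)\le\frac1{\eta^2\,T_m(I)}.
\end{align}
\end{lemma}

\begin{proof}
We omit $I$ from the notation. The variable $\Pi_{n+1}$ is $\F_n$-measurable. Given $\F_n$, the increment $T_{n+1}-T_n$ is binomial with mean $\sigma_{n+1}P_n=W_n(\Pi_{n+1}-\Pi_n)$. Hence $(W_n)$ is a martingale. The variance of a binomial variable is at most its mean, so
\begin{align*}
\E_{\F_n}(W_{n+1}-W_n)^2\le W_n\frac{\Pi_{n+1}-\Pi_n}{\Pi_{n+1}^2}\le\frac{W_n}{\Pi_n}-\frac{W_n}{\Pi_{n+1}}=\frac{W_n}{\Pi_n}-\E_{\F_n}\frac{W_{n+1}}{\Pi_{n+1}}.
\end{align*}
After taking $\E_{\F_m}$ the right-hand sides telescope, and we get
\begin{align*}
\E_{\F_m}(W_n-W_m)^2\le\frac{W_m}{\Pi_m}=\frac{W_m^2}{T_m},\qquad n\ge m.
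\end{align*}
Doob's inequality now gives~\eqref{doob}. Moreover, $W_n$ converges almost surely and in $L^2$ to a limit $W$ with $\E_{\F_m}W=W_m$ and $\E_{\F_m}W^2\le2W_m^2$. By the Cauchy--Schwarz inequality, $\P_{\F_m}(W>0)\ge1/2$ for all $m$. L\'evy's zero-one law implies that $W>0$ almost surely.
\end{proof}

We record two consequences. First, almost surely
\begin{align}\label{tail}
\lim_{m\to\infty}\sup_{n\ge m}|W_{m,n}(I)-1|=0.
\end{align}
Second, $T_n(I)$ is bounded exactly when $\Pi_n(I)$ is. As $T_n(I)\ge1$, almost surely
\begin{align}\label{bc}
\sup_nT_n(I)<\infty\qquad\Leftrightarrow\qquad\sum_n\sigma_{n+1}P_n(I)<\infty.
\end{align}

The next lemma is used to construct events on which several bins keep growing. Let $\mathcal A_m(I)$ be the event that all balls added up to time $m$ go to bins in $I$, and each of these bins gets at least $\lfloor(\tau_m-\tau_0)/|I|\rfloor$ of them. It has positive probability. Let
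\begin{align*}
\mathcal E_m(I,c)=\big\{T_m(i)W_{m,n}(i)\ge c\tau_m\text{ for all }i\in I\text{ and }n\ge m\big\}.
\end{align*}

\begin{lemma}\label{l:start}
If $0<c<1/|I|$, then $\P\big(\mathcal E_m(I,c)\,|\,\mathcal A_m(I)\big)\to1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $1-\eta>c|I|$. For large $m$, on $\mathcal A_m(I)$ we have $(1-\eta)T_m(i)\ge c\tau_m$ for all $i\in I$. By~\eqref{doob}, the conditional probability that $\mathcal E_m(I,c)$ fails is at most $|I|/(\eta^2c\tau_m)$.
\end{proof}

The following fact is needed only for Remark~\ref{r:eventually}.

\begin{lemma}\label{l:equiv}
If two positive time-independent feedback functions $f$ and $\tilde f$ agree on some half-line $[x_0,\infty)$, then the corresponding laws $\P$ and $\tilde\P$ of $(T_n)$ are equivalent.
\end{lemma}

\begin{proof}
Let $\Lambda_n>0$ be the density of $\tilde\P$ with respect to $\P$ on $\F_n$. For large $n$, only the bins in $\I$ receive balls, and each of them holds at least $x_0$. Since $\tilde f/f$ is bounded on $\N$, for such $n$
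\begin{align*}
\frac{\Lambda_{n+1}}{\Lambda_n}=\Big(\frac{\sum_j\tilde f(T_n(j))}{\sum_jf(T_n(j))}\Big)^{-\sigma_{n+1}}=\Big(1+O\Big(\sum_{j\notin\I}P_n(j)\Big)\Big)^{-\sigma_{n+1}}.
\end{align*}
By~\eqref{bc}, $\Lambda_n$ converges $\P$-almost surely to some $\Lambda>0$. Fatou's lemma gives $\tilde\P(A)\ge\E[\Lambda\mathbf 1_A]$ for $A\in\bigcup_m\F_m$, and the monotone class theorem extends this to all events. Thus $\P\ll\tilde\P$. The converse follows by symmetry.
\end{proof}

\section{Breaking the ties}\label{s:ties}

Here we compare two fixed bins $i\ne j$. Write
\begin{align*}
Q_n=\frac{T_n(i)}{T_n(j)},\qquad S_n=T_n(i)+T_n(j),\qquad\Delta_n=|T_n(i)-T_n(j)|.
\end{align*}

\begin{prop}\label{p:ties}
Almost surely $Q_n$ converges in $[0,\infty]$. The event $\mathcal T=\{Q_n\to1,\ S_n\to\infty\}$ has probability zero.
\end{prop}

We follow the usual plan for excluding an unstable equilibrium, see~\cite{Pe} and~\cite[Sections 4 and 5]{Si}: the noise opens a gap infinitely often, and each time the gap has a fair chance to persist. For the first step we use a coupling with a random walk, which works for batches of any size.

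\begin{lemma}\label{l:gap}
Almost surely on $\{S_n\to\infty\}$, we have $\Delta_n\ge8\sqrt{S_n}$ infinitely often.
\end{lemma}

\begin{proof}
Let $(U_l)$ be independent uniform variables on $[0,1]$. We realise step $n+1$ in two stages. First, using separate randomness, we sample the numbers of balls going to the bins other than $i$ and $j$. This determines $S_{n+1}$. Let $\mathcal G_n$ be generated by everything revealed up to this point. Second, we label the remaining balls by $l=S_n+1,\dots,S_{n+1}$. Ball $l$ goes to whichever of the two bins was larger at time $n$ (bin $i$ if they were equal) when
\begin{align*}
U_l\le\frac{\max\{P_n(i),P_n(j)\}}{P_n(i)+P_n(j)},
\end{align*}
and to the other one otherwise. Given $\mathcal G_n$, the variables $U_l$ with $l>S_n$ are still independent and uniform. As $f_n$ is increasing, the process has the correct law.

Let $(Z_t)_{t\ge S_0}$ be the simple random walk with $Z_{S_0}=0$ that steps up at time $l$ if and only if $U_l\le1/2$. The threshold above is at least $1/2$, so $\Delta_{n+1}\ge\Delta_n+Z_{S_{n+1}}-Z_{S_n}$. Consequently
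\begin{align}\label{walk}
\Delta_{n+1}\ge Z_{S_{n+1}}-Z_{S_n}\qquad\text{and}\qquad\Delta_n\ge Z_{S_n}.
\end{align}

By the central limit theorem, there are $c,K>0$ such that
\begin{align*}
\P\big(Z_{S_{n+1}}-Z_{S_n}\ge8\sqrt{S_{n+1}}\,\big|\,\mathcal G_n\big)\ge c\qquad\text{on }\{S_{n+1}\ge2S_n\ge K\}.
\end{align*}
The conditional Borel--Cantelli lemma and the first inequality in~\eqref{walk} prove the claim on the event that $S_{n+1}\ge2S_n$ infinitely often.

If instead $S_n\to\infty$ and $S_{n+1}<2S_n$ for all large $n$, then $(S_n)$ visits $[2^r,2^{r+1}]$ for all large $r$. By Donsker's theorem, the probability of the event
\begin{align*}
\big\{Z_t\ge8\sqrt t\text{ for all integers }t\in[2^r,2^{r+1}]\big\}
\end{align*}
is bounded away from zero for large $r$. So infinitely many of these events occur with positive probability, and hence almost surely by the Hewitt--Savage law. The second inequality in~\eqref{walk} completes the proof.
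\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ties}]
Let $h_n=\sigma_{n+1}/\sum_kf_n(T_n(k))$. By~\eqref{product},
\begin{align}\label{ratio}
Q_n=Q_m\frac{W_{m,n}(i)}{W_{m,n}(j)}\prod_{l=m}^{n-1}\frac{1+h_lg_l(T_l(i))}{1+h_lg_l(T_l(j))}.
\end{align}
By (F), the $l$th factor of the product is at least one if $Q_l\ge1$. Suppose that, for some $m$,
\begin{align}\label{lead}
c:=Q_m\inf_{n\ge m}\frac{W_{m,n}(i)}{W_{m,n}(j)}>1.
\end{align}
By induction, $Q_n\ge c$ for all $n\ge m$ and all the factors are at least one. Thus $Q_n$ has a limit in $[c,\infty]$.

If $\limsup Q_n>1$, then~\eqref{lead} holds for some $m$ by~\eqref{tail}. If $\liminf Q_n<1$, the same applies with $i$ and $j$ exchanged. Otherwise $Q_n\to1$. This proves convergence.

Next, consider the event $\mathcal C_m=\{8\sqrt{S_m}\le\Delta_m\le S_m/2\}\in\F_m$, on which both bins hold at least $S_m/4$ balls. Say that bin $i$ is the larger one, so that $Q_m=\frac{1+v}{1-v}$ with $v=\Delta_m/S_m$. Condition~\eqref{lead} holds if $W_{m,n}(i)$ and $W_{m,n}(j)$ stay within $v/2$ of one for all $n\ge m$. Therefore~\eqref{doob} gives
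\begin{align*}
\P_{\F_m}(\mathcal T)\le2\cdot\frac4{v^2}\cdot\frac4{S_m}=\frac{32S_m}{\Delta_m^2}\le\frac12\qquad\text{on }\mathcal C_m.
\end{align*}
Almost surely on $\mathcal T$, infinitely many $\mathcal C_m$ occur by Lemma~\ref{l:gap}, while $\P_{\F_m}(\mathcal T)\to1$ by L\'evy's zero-one law. Hence $\P(\mathcal T)=0$.
\end{proof}

\section{Dominance}\label{s:dom}

If exactly $k\ge2$ bins have positive limiting shares, these shares are distinct and so lie on both sides of $1/k$. This is the reason why only the points $\frac12,\dots,\frac1d$ enter the criterion.

\begin{proof}[Proof of Theorem~\ref{t:dom}]
Since $1/\Theta_n(i)=\sum_jT_n(j)/T_n(i)$, Proposition~\ref{p:ties} shows that the limits exist and that the positive ones are distinct. It remains to prove that, for $2\le k\le d$,
\begin{align*}
\P(N=k)>0\quad\Rightarrow\quad1/k\text{ is neutral}\quad\Rightarrow\quad\P(N\ge k)>0.
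\end{align*}

For the first implication, fix an outcome in $\{N=k\}$ for which the almost sure statements above hold. Let $i$ be the bin with the largest limit and $j$ the bin with the smallest positive limit. Choose $x_\pm$ with $\Theta(j)<x_-<1/k<x_+<\Theta(i)$. For large $n$, bin $i$ is the largest, so $\sum_lf_n(T_n(l))\le\tau_ng_n(T_n(i))$. This means that $h_ng_n(T_n(i))\ge\sigma_{n+1}/\tau_n$. Hence, for large $n$,
\begin{align*}
1-\frac{1+h_ng_n(T_n(j))}{1+h_ng_n(T_n(i))}=\frac{h_ng_n(T_n(i))}{1+h_ng_n(T_n(i))}\Big(1-\frac{g_n(T_n(j))}{g_n(T_n(i))}\Big)\ge\gamma_n\Big(1-\frac{g_n(x_-\tau_n)}{g_n(x_+\tau_n)}\Big).
\end{align*}
As $Q_n$ has a finite limit, the product in~\eqref{ratio} stays bounded. So the left-hand side is summable, and~\eqref{neutral} follows.
\smallskip

For the second implication, let~\eqref{neutral} hold with $x_-<1/k<x_+$, and denote its terms by $\e_n\in[0,1)$. Choose $c'<c<1/k$ such that $c'\ge x_-$ and $1-(k-1)c'\le x_+$. By Lemma~\ref{l:start}, there is $m$ such that $\sum_{l\ge m}\e_l\le1-c'/c$ and $\P(\mathcal E_m([k],c))>0$. It suffices to show that on $\mathcal E_m([k],c)$
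\begin{align*}
\Theta_n(i)\ge c'\qquad\text{for all }i\le k\text{ and }n\ge m.
\end{align*}
This is clear for $n=m$. Suppose it holds at the times $l=m,\dots,n-1$. At these times each of the $d$ shares is at most $1-(k-1)c'\le x_+$. Therefore, for $i\le k$,
\begin{align*}
\frac{P_l(i)}{\Theta_l(i)}=\frac{g_l(T_l(i))}{\sum_j\Theta_l(j)g_l(T_l(j))}\ge\frac{g_l(x_-\tau_l)}{g_l(x_+\tau_l)}.
\end{align*}
Dividing~\eqref{product} by $\tau_n$, we obtain
\begin{align*}
\Theta_n(i)=\Theta_m(i)W_{m,n}(i)\prod_{l=m}^{n-1}\Big(1-\gamma_l+\gamma_l\frac{P_l(i)}{\Theta_l(i)}\Big)\ge c\prod_{l=m}^{n-1}(1-\e_l)\ge c',
\end{align*}
which completes the induction.
\end{proof}

\section{Monopoly}\label{s:mon}

In this section we compare the process with the orbits~\eqref{orbit}. For $0<y<\tau_n$, let $q_n(y)=\psi_n(y)/y$. Then
\begin{align}\label{q}
\frac1{q_n(y)}=\tau_n+(\tau_n-y)\Big(\frac{g_n(\tau_n-y)}{g_n(y)}-1\Big).
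\end{align}
On $(0,\tau_n/2]$, both factors of the last term are non-negative and non-increasing in $y$. So $q_n$ is non-decreasing and at most $1/\tau_n$ there. On $[\tau_n/2,\tau_n)$ we have $q_n\ge1/\tau_n$. It follows that
\begin{align}\label{qmon}
q_n(y)\le q_n(y')\qquad\text{whenever }y\le y'<\tau_n\text{ and }y\le\tau_n/2.
\end{align}
For an orbit we always write $s_n=y_n/\tau_n$. It satisfies
\begin{align}\label{yprod}
y_n=y_m\prod_{l=m}^{n-1}\big(1+\sigma_{l+1}q_l(y_l)\big)\qquad\text{and}\qquad\frac{s_{n+1}}{s_n}=1-\gamma_n\big(1-\tau_nq_n(y_n)\big).
\end{align}
Thus $(s_n)$ is non-increasing and stays below $1/2$, and every tail of an orbit is an orbit.

\begin{lemma}\label{l:comp}
Let $(y_n)_{n\ge m}$ be an orbit, $i\in[d]$ and $J=[d]\setminus\{i\}$. The following holds for every outcome.
\begin{itemize}
\item[(a)] If $T_m(i)W_{m,n}(i)\ge y_m$ for all $n\ge m$, then $T_n(i)\ge y_n$ for all $n\ge m$.
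\item[(b)] If $T_m(J)W_{m,n}(J)\le y_m$ for all $n\ge m$, then $T_n(J)\le y_n$ for all $n\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F), $\sum_{j\in J}f_l(T_l(j))\le f_l(T_l(J))$. Hence $P_l(i)\ge\psi_l(T_l(i))$ and $P_l(J)\le\psi_l(T_l(J))$. Together with~\eqref{qmon}, this gives
\begin{align*}
T_l(i)\ge y_l\ \Rightarrow\ \frac{P_l(i)}{T_l(i)}\ge q_l(y_l),\qquad\qquad T_l(J)\le y_l\ \Rightarrow\ \frac{P_l(J)}{T_l(J)}\le q_l(y_l).
\end{align*}
Both statements follow by induction on $n$, comparing~\eqref{product} with~\eqref{yprod} factor by factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mon}]
(i) The probability that every ball goes to bin $1$ is at least
\begin{align*}
\prod_n\big(1+(d-1)\chi_n\big)^{-\sigma_{n+1}}\ge\exp\Big\{-(d-1)\sum_n\sigma_{n+1}\chi_n\Big\},
\end{align*}
which is positive if the series converges. Conversely, each set $J=[d]\setminus\{i\}$ contains a bin with at least $T_0(2)$ balls, and no bin holds more than $\tau_n-\tau_0+T_0(1)$. So $P_n(J)\ge\chi_n/d$. If the series diverges, then by~\eqref{bc} almost surely $T_n(J)\to\infty$ for every $i$, and $\P(\M)=0$.
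\smallskip

(ii) Suppose there is an unbounded orbit, and let $c<1/2$ be the initial value of $(s_n)$. For large $m$ we have $y_m\le c\tau_m$, and $\mathcal E_m(\{1,2\},c)$ has positive probability by Lemma~\ref{l:start}. On this event $\{1,2\}\subset\I$ by Lemma~\ref{l:comp}(a). Hence $\P(\M)<1$.

Now suppose that every orbit is bounded. Consider an outcome satisfying~\eqref{tail} with $\Theta(i)>1/2$ for some $i$. Put $J=[d]\setminus\{i\}$ and pick $c\in(1-\Theta(i),1/2)$. If $m$ is large, then $T_m(J)W_{m,n}(J)\le c\tau_m$ for all $n\ge m$. Lemma~\ref{l:comp}(b), applied to the orbit with $y_m=c\tau_m$, shows that $T_n(J)$ is bounded. Thus, up to null sets,
\begin{align*}
\M=\D=\big\{\max_i\Theta(i)>1/2\big\}.
\end{align*}
The criterion now follows from Theorem~\ref{t:dom}. For $d=2$ the last event is almost sure, because $\Theta(1)\ne\Theta(2)$.
\smallskip

(iii) If the series converges, then $\P(\D)\ge\P(\M)>0$. Suppose there is an unbounded orbit with $s_n\to0$. Choose $m$ with $y_m\ge3\tau_0$, and let $J=[d]\setminus\{1\}$. On $\mathcal A_m(\{1\})$ we have $T_m(J)\le\tau_0$, and by~\eqref{doob} we have $\sup_nW_{m,n}(J)\le3$ with conditional probability at least $3/4$. In that case $T_n(J)\le y_n=o(\tau_n)$ by Lemma~\ref{l:comp}(b). So $\P(\D)>0$.

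Conversely, suppose that $\P(\D)>0$ and the series diverges. Then $\P(\D\setminus\M)>0$ by (i). So there are an outcome satisfying~\eqref{tail} and a bin $j$ with $T_n(j)\to\infty$ and $\Theta_n(j)\to0$. Choose $m$ such that $T_m(j)\ge2\tau_0$ and $\inf_nW_{m,n}(j)\ge1/2$. By Lemma~\ref{l:comp}(a), the orbit with $y_m=\tau_0$ satisfies $y_n\le T_n(j)=o(\tau_n)$. It is unbounded, because
\begin{align*}
\psi_n(y_n)\ge\frac{f_n(y_n)}{2f_n(\tau_n-y_n)}\ge\frac{\chi_n}2
\end{align*}
and $\sum_n\sigma_{n+1}\chi_n=\infty$.
\end{proof}

\section{Power feedback scenario}\label{s:power}

We now take $f_n(x)=x^\alpha$ with $\alpha>1$ and determine when all orbits are bounded. Write $\beta=\alpha-1$ and $R_n=\sum_{l\ge n}a_l$. Since $2^{-\beta}\le s^\alpha+(1-s)^\alpha\le1$ on $[0,1]$, every orbit satisfies
\begin{align}\label{incr}
a_ny_n^\alpha\le y_{n+1}-y_n\le2^\beta a_ny_n^\alpha.
\end{align}
By~\eqref{q} and $s_n\le s_m<1/2$, the quantities $\tau_nq_n(y_n)$ are bounded above by a constant less than one. As $\sum_n\gamma_n=\infty$, it follows from~\eqref{yprod} that
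\begin{align}\label{szero}
s_n\to0\qquad\text{for every orbit}.
\end{align}
Given $n_0<n_1<\cdots$, we denote the block sums in~\eqref{Gamma} by $A_k=a_{n_{k-1}}+\dots+a_{n_k-1}$.

\begin{prop}\label{p:Gamma}
Suppose $\sum_na_n<\infty$. There is an unbounded orbit if and only if $\Gamma=\infty$.
\end{prop}

\begin{proof}
Let $\Gamma=\infty$. Choose $(n_k)$ for which the expression in~\eqref{Gamma} exceeds $\log3$, and start an orbit at $y_{n_0}=\tau_{n_0}/3$. Orbits are increasing, so~\eqref{incr} gives $y_{n_k}\ge A_ky_{n_{k-1}}^\alpha$. Iterating,
\begin{align*}
\liminf_{K\to\infty}\alpha^{-K}\log y_{n_K}\ge\log y_{n_0}+\sum_{k=1}^\infty\alpha^{-k}\log A_k>0,
\end{align*}
and the orbit is unbounded.

Conversely, let $(y_n)_{n\ge m}$ be an unbounded orbit. Take any $n_0\ge m$ and define the doubling times $n_k=\min\{n:y_n\ge2y_{n_{k-1}}\}$. By~\eqref{incr},
\begin{align*}
\tfrac12y_{n_k}\le y_{n_k}-y_{n_{k-1}}\le2^\beta A_k(2y_{n_{k-1}})^\alpha,
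\end{align*}
and so
\begin{align}\label{double}
y_{n_k}\le4^\alpha A_k\,y_{n_{k-1}}^\alpha.
\end{align}
We take logarithms, multiply by $\alpha^{-k}$ and sum over $k$. Since $\log y_{n_k}\ge0$ for large $k$, we obtain
\begin{align}\label{lower}
\sum_{k=1}^\infty\alpha^{-k}\log A_k\ge-\log y_{n_0}-\frac\alpha\beta\log4.
\end{align}
Hence $\Gamma\ge-\log s_{n_0}-\frac\alpha\beta\log4$. Letting $n_0\to\infty$ and using~\eqref{szero}, we get $\Gamma=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
The terms of~\eqref{neutral} equal $\gamma_n(1-(x_-/x_+)^\beta)$. So no point is neutral, and $\P(\D)=1$. Part (i) follows from~\eqref{bc} and $P_n(i)\ge\tau_n^{-\alpha}$. Part (iii) follows from Proposition~\ref{p:Gamma} and Theorem~\ref{t:mon}(ii).

For part (ii), take an unbounded orbit and a non-empty $I\subset[d]$. By~\eqref{szero}, $y_m\le\tau_m/(2d)$ for large $m$. Lemmas~\ref{l:start} and~\ref{l:comp}(a) give $\P(I\subset\I\,|\,\mathcal A_m(I))\to1$. As long as the bins outside $I$ have received nothing, each ball of batch $n+1$ goes to one of them with probability at most $\tau_0^\alpha/(\tau_n/d)^\alpha$. Given $\mathcal A_m(I)$, the probability that they ever receive a ball is therefore at most $(d\tau_0)^\alpha R_m$, which tends to zero. Thus $\P(\I=I\,|\,\mathcal A_m(I))\to1$.
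\end{proof}

The next proof uses an elementary fact about positive sequences:
\begin{align}\label{fact}
z_k\to0\ \text{ and }\ z_{k+1}\le Cz_k^\alpha\text{ for large }k\qquad\Rightarrow\qquad\liminf_{k\to\infty}\alpha^{-k}\log\frac1{z_k}>0.
\end{align}
Indeed, $\hat z_k=C^{1/\beta}z_k$ is eventually less than one and satisfies $\hat z_{k+1}\le\hat z_k^\alpha$.

\begin{proof}[Proof of Theorem~\ref{t:tests}]
If $\sum_na_n<\infty$, we know that $\P(\M)>0$, and that $\P(\M)=1$ exactly when all orbits are bounded. We begin with the second part.
\smallskip

(ii) For large $n$ we have $\tau_{n+1}=\tau_n^\alpha(\tau_n^{-\beta}+a_n)\le\tau_n^\alpha$. So $\alpha^{-n}\log\tau_n$ is eventually non-increasing, and $\theta$ exists and is finite.

Let $\theta>0$. By~\eqref{incr}, every orbit satisfies $s_{n+1}\ge(1-\gamma_n)s_n+\gamma_ns_n^\alpha\ge s_n^\alpha$. For the orbit with $s_m=1/3$, this gives $\liminf_n\alpha^{-n}\log y_n\ge\theta-\alpha^{-m}\log3$. If $m$ is large, the orbit is therefore unbounded.

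Now assume the tail condition, which reads $R_n\le C(\tau_n^{-\beta}+a_n)$, and suppose there is an unbounded orbit. We have to show that $\theta>0$. By~\eqref{incr},
\begin{align*}
\frac{y_n^{-\beta}}\beta=\int_{y_n}^\infty\frac{dx}{x^\alpha}\le\sum_{l\ge n}\frac{y_{l+1}-y_l}{y_l^\alpha}\le2^\beta R_n\le C(\tau_n^{-\beta}+a_n).
\end{align*}
By~\eqref{szero}, $\tau_n^{-\beta}=o(y_n^{-\beta})$. Hence $y_n\le Ca_ny_n^\alpha$ for large $n$. Using~\eqref{incr} again, we get $y_{n+1}\le Ca_ny_n^\alpha$ and thus $s_{n+1}\le Cs_n^\alpha$. Since $\tau_n\ge1/s_n$ for large $n$, \eqref{fact} yields $\theta>0$.
\smallskip

(i) Assume~\eqref{envelope}. For a large integer $r$, consider the indices $n$ with $r\le\log\tau_n<r+1$, if there are any. The last of them has $a_n\le e^{-cr/\log r}$. The sum of $a_n$ over the others is at most $e^{r+1-\alpha r}$. Summing over $r$, we see that $\sum_na_n<\infty$ and that, for large $n$,
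\begin{align}\label{Rn}
\log R_n\le-\frac c2\cdot\frac{\log\tau_n}{\log\log\tau_n}.
\end{align}
Suppose there is an unbounded orbit, with doubling times $(n_k)$. Since $A_k\le\tau_{n_k}/\tau_{n_{k-1}}^\alpha$, inequality~\eqref{double} gives $s_{n_k}\le4^\alpha s_{n_{k-1}}^\alpha$. By~\eqref{fact}, there is $c_1>0$ such that $\log\tau_{n_k}\ge c_1\alpha^k$ for large $k$. Then~\eqref{Rn} gives $\log A_{k+1}\le\log R_{n_k}\le-c_2\alpha^k/k$ for some $c_2>0$ and large $k$. So the series in~\eqref{lower} equals $-\infty$, a contradiction. Hence $\P(\M)=1$.

For sharpness, write $t_n=\log\tau_n$, and let $\sigma_{n+1}$ be the integer part of $\tau_n^{\alpha-(\log t_n)^{-1-\e}}$ once $\tau_n$ is large. Then eventually
\begin{align*}
t_{n+1}\ge t_n\big(\alpha-(\log t_n)^{-1-\e}\big).
\end{align*}
So $t_n$ grows at least geometrically. This implies $\sum_na_n<\infty$ and also that $(\log t_n)^{-1-\e}$ is summable. The last display now gives $\theta>0$, and $\P(\M)<1$ by (ii).
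\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:comp}]
For $f_n$ as in the corollary, $g_n(x_-\tau_n)/g_n(x_+\tau_n)\le(x_-/x_+)^\beta$. So no point is neutral, and $\P(\D)=1$. For $y\le\tau_n/2$ we have
\begin{align*}
\psi_n(y)\le\frac{y^\alpha}{y^\alpha+(\tau_n-y)^\alpha},
\end{align*}
and the right-hand side is increasing in $y$. By induction, each orbit lies below the orbit of the power feedback with the same starting point. The claim follows from Proposition~\ref{p:Gamma} and Theorem~\ref{t:mon}(ii).
\end{proof}

\section{Almost linear feedback scenario}\label{s:log}

It remains to treat $f(x)=xg(x)$ with $g(x)=(1+\log^+x)^p$, and $\tau_n=\tau_0b^n$. Here we study orbits through the exponent $\kappa$ for which $y_n\approx\tau_n^\kappa$. Its drift is determined by the function
\begin{align*}
H(\kappa)=\kappa\log b-\log\big(1+(b-1)\kappa^p\big),\qquad\kappa\in[0,1].
\end{align*}

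\begin{lemma}\label{l:H}
If $p<p_c$, then $H(\kappa)<0$ for some $\kappa\in(0,1)$. If $p\ge p_c$, then $H>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
The first claim follows from $H(1)=0$ and $H'(1)=(p_c-p)(b-1)/b$. For the second, the function
\begin{align*}
t\mapsto\log(b^{e^t}-1)=\log\sum_{j\ge1}\frac{(\log b)^j}{j!}e^{jt}
\end{align*}
is strictly convex and has derivative $p_c$ at zero. Comparing it with its tangent at zero, we get $b^\kappa-1>(b-1)\kappa^{p_c}\ge(b-1)\kappa^p$ for $\kappa\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Let $u_n=1+\log\tau_n=u_0+n\log b$. We have $\gamma_n=1-1/b\ge1/2$, and the terms of~\eqref{neutral} are of order $1/u_n$. So no point is neutral, and $\P(\D)=1$. Also, $\sigma_{n+1}\chi_n$ is of order $u_n^{-p}$, so $\P(\M)>0$ if and only if $p>1$. From now on let $p>1$. By Theorem~\ref{t:mon}(ii), we must show that an unbounded orbit exists if and only if $p<p_c$.

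It is enough to consider orbits with $y_n\ge1$. Put $v_n=1+\log y_n$ and $\kappa_n=v_n/u_n\in(0,1)$. The denominator of $\psi_n(y_n)$ lies between $f(\tau_n-y_n)$ and $f(\tau_n)$, and $f(\tau_n)/f(\tau_n-y_n)\le1+Cs_n$. Hence
\begin{align}\label{qlog}
(b-1)\kappa_n^p\le\sigma_{n+1}q_n(y_n)\le(b-1)\kappa_n^p(1+Cs_n).
\end{align}
Thus, with some $0\le r_n\le Cs_n$,
\begin{align}\label{kappa}
v_{n+1}=v_n+\log\big(1+(b-1)\kappa_n^p\big)+r_n,\qquad\text{that is,}\qquad\kappa_{n+1}=\kappa_n+\frac{r_n-H(\kappa_n)}{u_{n+1}}.
\end{align}

Let $p<p_c$, and take $\kappa\in(0,1)$ with $H(\kappa)<0$. For large $m$ we can start an orbit at $v_m=\kappa u_m$, since then $1\le y_m<\tau_m/2$. If $v_n\ge\kappa u_n$, then~\eqref{kappa} gives $v_{n+1}\ge\kappa u_n+\kappa\log b=\kappa u_{n+1}$. So this orbit is unbounded.
\smallskip

Let $p\ge p_c$, and suppose there is an unbounded orbit. We reach a contradiction in three steps.
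\smallskip

\emph{Step 1.} We show that $\sum_nr_n<\infty$. Let $\delta_n=-\log(2s_n)\in(0,u_n)$. Then
\begin{align*}
\frac{g(\tau_n-y_n)}{g(y_n)}\ge\frac{g(\tau_n/2)}{g(y_n)}=\Big(1+\frac{\delta_n}{v_n}\Big)^p\ge1+\frac{\delta_n}{u_n}.
\end{align*}
By~\eqref{q}, $\tau_nq_n(y_n)\le(1+\frac{\delta_n}{2u_n})^{-1}\le1-\frac{\delta_n}{3u_n}$. Now~\eqref{yprod} gives $\delta_{n+1}\ge\delta_n(1+\frac1{6u_n})$. So $\delta_n$ grows at least like a positive power of $n$, and $\sum_ns_n<\infty$.
\smallskip

\emph{Step 2.} We show that $\kappa_n\to0$. By~\eqref{kappa}, Step 1 and $H\ge0$, the sequence $\kappa_n$ has a limit $\kappa$, and $\sum_nH(\kappa_n)/u_{n+1}<\infty$. Since $\sum_n1/u_n=\infty$, we get $H(\kappa)=0$. So $\kappa\in\{0,1\}$ by Lemma~\ref{l:H}. As $u_n-v_n\ge\log2$, for large $n$ we have
\begin{align*}
\kappa\le\kappa_n+\frac1{u_n}\sum_{l\ge n}r_l\le1-\frac1{u_n}\Big(\log2-\sum_{l\ge n}r_l\Big)<1.
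\end{align*}
Hence $\kappa=0$.
\smallskip

\emph{Step 3.} By~\eqref{qlog}, $v_{l+1}-v_l\le C\kappa_l^p$. Since $v_n\to\infty$,
\begin{align*}
\frac{v_n^{1-p}}{p-1}=\int_{v_n}^\infty\frac{dx}{x^p}\le\sum_{l\ge n}\frac{v_{l+1}-v_l}{v_l^p}\le C\sum_{l\ge n}u_l^{-p}\le Cu_n^{1-p}.
\end{align*}
Thus $\kappa_n$ is bounded away from zero, which contradicts Step 2.
\end{proof}

\end{document}
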